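\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title[Three amalgams and the pigeonhole principle]
{Rattaggi's three amalgams and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Rattaggi's theorem on the normal subgroups of three
amalgams $\Lambda_1$, $\Lambda_2$, $\Lambda_3$ of the form $F_9 \ast_{F_{81}} F_9$,
the first of which is simple. The normal subgroup theorem of Burger and Mozes is
replaced by a counting argument, which shortens every long word modulo a non-trivial
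normal subgroup. The proof uses no measure theory, no unitary representations and no
computer.
\end{abstract}
\maketitle

\section{Introduction} \label{Intro}

Simple groups acting freely and cocompactly on a product of two trees were discovered by
Burger and Mozes \cite{BMII}. In \cite{Rat}, Rattaggi wrote down three small lattices
$\Lambda_1$, $\Lambda_2$, $\Lambda_3$ in such a product. He showed that $\Lambda_1$ is
simple, and that the other two fail to be simple in opposite ways: all proper quotients
of $\Lambda_2$ are finite, and all non-trivial quotients of $\Lambda_3$ are infinite.
His proof combines a non-residually finite group of Wise \cite{Wise}, computer
calculations, the structure theory of closed groups of tree automorphisms \cite{BMI},
and the normal subgroup theorem of \cite{BMII}. The last ingredient is by far the
deepest. It is proved by the method of Margulis: a proper quotient is amenable by a
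theorem on measurable factors of the boundary, and it has property~(T) by a separate
argument with unitary representations, so it is finite. The same method underlies the
later theorems of Bader--Shalom \cite{BS} and L\'ecureux--Witzel \cite{LW}, and the later
constructions of simple lattices in \cite{AL,BK,Radu} still depend on it. See
\cite{Cap} for a survey.

Here we prove Rattaggi's theorem directly from the presentations. The main new step is
Lemma~\ref{Short}, which we have not found in the literature. Suppose that a normal
subgroup contains a non-trivial horizontal word $z$. Cut a long horizontal word into
blocks of the same length as $z$, and push a short vertical word through it. By the
pigeonhole principle, some choice of the vertical word turns a fixed proportion of the
blocks into $z$. Deleting these blocks saves more letters than the vertical word has
cost. The same works in the other direction, so the quotient has finite diameter.

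We also prove what is needed from \cite{BMI} and about Wise's group, and we do all
calculations by hand. Apart from textbook facts on free groups, trees and permutation
groups, the only result we quote is the normal form in a group acting simply transitively
on the vertices of a product of two trees.

\section{Definition of the groups and of their actions} \label{Def}

For $i \in \{1,2,3\}$, the group $\Gamma_i$ of \cite{Rat} has generators
$a_1, \ldots, a_5, b_1, \ldots, b_5$ and the relators $r_1, \ldots, r_{25}$ of
Table~\ref{Rel}. We write $A_j = a_j^{-1}$ and $B_j = b_j^{-1}$ throughout. The group
$\Lambda_i$ is the kernel of the homomorphism $\Gamma_i \to \Z/2\Z \times \Z/2\Z$ which
sends every $a_j$ to $(1,0)$ and every $b_j$ to $(0,1)$. Its amalgam decompositions will
not be used.

\begin{table}[ht]
\[
\begin{array}{|l|l||l|l|l|l|}
\hline
 & \Gamma_1, \Gamma_2, \Gamma_3 & & \Gamma_1 & \Gamma_2 & \Gamma_3 \\ \hline
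r_1 & a_1 b_1 A_2 B_2 & r_{13} & a_1 b_4 a_2 B_5 & a_1 b_4 A_4 b_5 & a_1 b_4 a_1 b_5 \\
r_2 & a_1 b_2 A_1 B_1 & r_{14} & a_1 b_5 A_5 b_4 & a_1 b_5 a_2 B_5 & a_1 B_5 a_2 B_5 \\
r_3 & a_1 b_3 A_2 B_3 & r_{15} & a_1 B_5 a_3 B_4 & a_1 B_5 a_3 B_4 & a_1 B_4 A_4 B_4 \\
r_4 & a_1 B_3 A_2 b_2 & r_{16} & a_1 B_4 a_3 b_5 & a_1 B_4 a_2 b_4 & a_2 b_4 a_2 b_5 \\
r_5 & a_1 B_1 A_2 b_3 & r_{17} & a_2 b_4 A_2 b_5 & a_2 b_5 A_3 b_4 & a_2 B_4 A_3 B_4 \\
r_6 & a_2 b_2 A_2 B_1 & r_{18} & a_2 b_5 a_4 B_4 & a_2 B_4 a_4 B_5 & a_3 b_5 a_4 B_4 \\
r_7 & a_3 b_1 A_4 B_2 & r_{19} & a_3 b_4 a_4 b_5 & a_3 b_4 a_4 b_4 & a_3 B_5 A_5 B_5 \\
r_8 & a_3 b_2 A_3 B_1 & r_{20} & a_3 B_5 a_4 b_4 & a_3 b_5 A_5 b_5 & a_3 B_4 a_4 b_5 \\
r_9 & a_3 b_3 A_4 B_3 & r_{21} & a_4 B_5 A_5 B_4 & a_4 b_5 a_5 b_5 & a_4 B_5 a_5 B_5 \\
r_{10} & a_3 B_3 A_4 b_2 & r_{22} & a_5 b_1 A_5 b_3 & a_5 b_1 A_5 b_3 & a_5 b_1 a_5 b_4 \\
r_{11} & a_3 B_1 A_4 b_3 & r_{23} & a_5 b_2 A_5 B_5 & a_5 b_2 A_5 B_1 & a_5 b_2 A_5 b_3 \\
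r_{12} & a_4 b_2 A_4 B_1 & r_{24} & a_5 b_3 A_5 B_1 & a_5 b_3 A_5 B_4 & a_5 b_3 A_5 b_2 \\
 & & r_{25} & a_5 b_4 A_5 B_2 & a_5 b_4 A_5 B_2 & a_5 B_4 a_5 B_1 \\ \hline
\end{array}
\]
\caption{Rattaggi's relators} \label{Rel}
\end{table}

Let $\Gamma$ be one of the groups $\Gamma_i$. Put
$F_a = \langle a_1, \ldots, a_5 \rangle$ and $F_b = \langle b_1, \ldots, b_5 \rangle$,
and let $|g|$ be the word length of $g \in \Gamma$. Each of the $100$ words
$a_j^{\pm 1} b_k^{\pm 1}$ occurs exactly once in the cyclic words
$r_1^{\pm 1}, \ldots, r_{25}^{\pm 1}$. This is the standard link condition, under which
the universal cover of the presentation complex is a product of two trees (see
\cite{Wise}, \cite[Chapter~1]{BMII} or \cite[Section~4.1]{Cap}). We use this fact in its
algebraic form.

\medskip
\noindent\textbf{Normal form.}
\emph{The groups $F_a$ and $F_b$ are free on the given generators. Every $g \in \Gamma$
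has unique expressions $g = uv$ and $g = v'u'$ with $u, u' \in F_a$ and $v, v' \in F_b$.
They satisfy $|u| = |u'|$, $|v| = |v'|$ and $|g| = |u| + |v|$.}
\medskip

Let $\T_a$ be the Cayley tree of $F_a$. Identifying its vertex set with $\Gamma / F_b$
gives an action of $\Gamma$, in which $g \cdot u = u'$ if $gu \in u' F_b$. This action
preserves adjacency: if $gu = u'v$ with $v \in F_b$, and $x$ is a letter $a_j^{\pm 1}$,
then $gux = u'vx \in u'x'F_b$ for another such letter $x'$. The group $F_a$ acts by left
translations, and $F_b$ is the stabilizer of the vertex $1$. We call $\Gamma$
\emph{sphere-transitive on $\T_a$} if $F_b$ is transitive on
$\{ u \in F_a : |u| = k \}$ for every $k$. The permutation group induced by $F_b$ for
$k = 1$ is the \emph{local group} on $\T_a$. Exchanging $a$ and $b$ gives the tree $\T_b$
and the corresponding notions.

The local groups can be read off from the table, since a relator $xyx'y'$ says that
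\[
y \cdot x' = x^{-1}, \quad y' \cdot x = x'^{-1} \ \text{ in } \T_a,
\qquad
x \cdot y = y'^{-1}, \quad x' \cdot y' = y^{-1} \ \text{ in } \T_b.
\]
Number both $a_1, \ldots, a_5, A_5, \ldots, A_1$ and $b_1, \ldots, b_5, B_5, \ldots, B_1$
from $1$ to $10$, and compose permutations from right to left. We need only the following
elements.
\begin{align*}
\Gamma_1 \text{ on } \T_a: \quad
 & b_3 \mapsto (1,2)(3,4)(7,8)(9,10), \quad b_4 \mapsto (1,5,4,8)(2,10,3,7), \\
 & b_5 \mapsto (1,8,4,9)(3,7,6,10), \\
 & b_3 b_4 B_5 \mapsto (1,10,6)(2,9,7,8,5,3,4); \\[1mm]
\Gamma_1 \text{ on } \T_b: \quad
 & a_1 \mapsto (1,2)(4,5,7,6)(8,9,10), \quad a_5 \mapsto (1,8,10,3)(2,5,7,9,6,4), \\
 & a_1^2 a_5 \mapsto (1,10,3)(2,6,7,8,9,5,4); \\[1mm]
\Gamma_2 \text{ on } \T_a: \quad
 & b_2 \mapsto (1,2)(3,4), \quad b_5 \mapsto (1,4,6,8,9)(2,10,3,5,7), \\
 & b_2 b_5^2 \mapsto (1,6,9,3,7,10,5)(2,4,8); \\[1mm]
\Gamma_2 \text{ on } \T_b: \quad
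 & a_1 \mapsto (1,2)(4,6)(8,9,10), \quad a_5 \mapsto (1,8,7,9,10,3,4,2)(5,6), \\
 & A_1 a_5^3 \mapsto (1,8,9,6,5,4,10)(2,7,3).
\end{align*}
In each case the last element has two cycles, of lengths $3$ and $7$, and the first
element connects them. So the local group is transitive and contains a $7$-cycle and a
$3$-cycle. The $7$-cycle rules out blocks of size $2$ or $5$, and a primitive group
containing a $3$-cycle contains the alternating group \cite[Theorem~13.3]{Wie}. Thus
\emph{both local groups of $\Gamma_1$ and of $\Gamma_2$ contain $\Alt(10)$.}

\section{Results and Proofs} \label{Res}

Our goal is the following result of \cite{Rat}.

\begin{Theorem}[Rattaggi] \label{Thm}
The groups of Section~\ref{Def} have the following properties.
\begin{itemize}
\item[$(1)$] The group $\Lambda_1$ is simple.
\item[$(2)$] The group $\Lambda_2$ is not simple, and all its non-trivial normal
subgroups have finite index.
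\item[$(3)$] The group $\Lambda_3$ is not simple, and its only subgroup of finite index
is $\Lambda_3$ itself.
\end{itemize}
\end{Theorem}

We begin with finite quotients. The relators $r_1, \ldots, r_6$ can be written as
\begin{equation} \label{W}
\begin{aligned}
a_1 b_1 &= b_2 a_2, & \qquad a_1 b_2 &= b_1 a_1, & \qquad a_1 b_3 &= b_3 a_2, \\
a_2 b_1 &= b_3 a_1, & a_2 b_2 &= b_1 a_2, & a_2 b_3 &= b_2 a_1,
\end{aligned}
\end{equation}
and $r_7, \ldots, r_{12}$ are the same relations with $a_3, a_4$ in place of $a_1, a_2$.
The first lemma, and the idea of doubling periods, are due to Wise \cite{Wise}. The
relations \eqref{W} describe Aleshin's automaton (see \cite{BK}), and the proof below is
a form of the usual parity test for automorphisms of the binary rooted tree.

\begin{Lemma} \label{Wise}
The image of $b_3$ in $\Aut(\T_a)$ has infinite order, and $a_1 A_2 = a_3 A_4$ holds in
every finite quotient of $\Gamma$.
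\end{Lemma}

\begin{proof}
Call a positive word in $b_1, b_2, b_3$ \emph{odd} if its total number of letters $b_1$
and $b_3$ is odd. Use \eqref{W} to move $a_1$ or $a_2$ from left to right through an odd
word $v$. The letters $b_1$ and $b_3$ exchange $a_1$ and $a_2$, whereas $b_2$ does not.
So there are positive words $v'$, $v''$ with
\[
a_1 v = v' a_2, \qquad a_2 v = v'' a_1, \qquad \text{and likewise} \qquad a_3 v = v' a_4.
\]
Each letter of $v$ is crossed by $a_1$ in one of the first two computations and by $a_2$
in the other. Hence each $b_1$ or $b_3$ in $v$ contributes one $b_2$ and one $b_3$ to
$v'v''$, and each $b_2$ contributes two letters $b_1$. Therefore $a_1 v^2 A_1 = v'v''$ is
odd again.

Starting from $b_3^m$ with $m$ odd and squaring repeatedly, we see that every positive
power of $b_3$ is conjugate to an odd word $v$. This word acts non-trivially on $\T_a$,
since $v \cdot A_2 = A_1$. In a finite quotient some positive power of $b_3$ is trivial,
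so some odd word $v$ is trivial, and then $a_1 A_2 = v' = a_3 A_4$.
\end{proof}

\begin{Lemma} \label{Finite}
Neither $\Lambda_1$ nor $\Lambda_3$ has a proper subgroup of finite index.
\end{Lemma}

\begin{proof}
Let $i \in \{1,3\}$. A subgroup of finite index in $\Lambda_i$ contains a normal subgroup
of finite index in $\Gamma_i$. So it suffices to show that $\Lambda_i$ maps trivially to
every finite quotient of $\Gamma_i$. We compute in such a quotient, and put
$c = a_1 A_2 = a_3 A_4$.

We first show that $a_1$ and $a_2$ commute. For $i = 1$, the relators $r_{15}$, $r_{18}$
give $a_1 B_5 a_3 = a_2 b_5 a_4$. As $A_1 a_3 = A_2 a_4$, this becomes
$a_1 B_5 a_1 = a_2 b_5 a_2$. Substituting $B_5 a_1 = A_2 B_4$ and $b_5 a_2 = a_2 B_4$
from $r_{13}$ and $r_{17}$, we get $a_1 = a_2^3$. For $i = 3$, the relators $r_{15}$,
$r_{17}$ give $a_4 = B_4 a_1 B_4$ and $a_3 = B_4 a_2 B_4$, so $c = B_4 c^{-1} b_4$. Thus
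conjugation by $b_4$ inverts $c$. By $r_{13}$, $r_{16}$ we have
$a_1 b_4 a_1 = a_2 b_4 a_2$, whence $A_2 a_1 = b_4 c^{-1} B_4 = c = a_1 A_2$.

In both cases, $c = A_2 a_1$ commutes with $a_1$ and $a_2$, and with $b_2$ by the middle
column of \eqref{W}. It then also commutes with $b_1 = a_1 b_2 A_1$ and
$b_3 = A_2 b_2 a_1$. Writing $\varphi(g) = a_2 g A_2$ and $a_1 = c a_2$, we obtain from
\eqref{W}
\[
c \varphi(b_1) = b_2, \qquad \varphi(b_1) = c b_3, \qquad \varphi(b_2) = b_1,
\qquad c \varphi(b_3) = b_3.
\]
These give in turn $b_2 = c^2 b_3$, $b_1 = c b_3$ and $\varphi(b_1) = b_3$, so $c = 1$.
Thus $a := a_1 = a_2$ commutes with $b := b_1 = b_2 = b_3$, and $a_3 = a_4$.

For $i = 1$, the equation $a_1 = a_2^3$ gives $a^2 = 1$. By $r_{22}$, $r_{24}$, we have
$b^2 = 1$ and $a_5$ commutes with $b$. Then $r_{23}$, $r_{25}$ give $b_5 = b_4 = b$, and
$r_{14}$, $r_{15}$ give $a_5 = a_3 = a$.

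For $i = 3$, the relators $r_{19}$, $r_{21}$ give $a_5 = B_5 a_3 B_5 = A_5$. So $r_{23}$
reads $a_5 b a_5 = b^{-1}$, and $r_{22}$ gives $b_4 = b$. Now $r_{13}$, $r_{17}$ give
$B_5 = a^2 b$ and $a_3 = a b^{-2}$, hence $a_5 = a^5$. It follows that $a^{10} = 1$ and
$b = a_5 b a_5 = b^{-1}$, and $r_{14}$ becomes $a^6 = 1$. Therefore $a^2 = 1$, $b_5 = b$
and $a_5 = a_3 = a$.

In both cases every $a_j$ equals $a$ and every $b_j$ equals $b$, where $a^2 = b^2 = 1$
and $ab = ba$. So the image of $\Lambda_i$ is trivial.
\end{proof}

We turn to infinite quotients. The next lemma is the heart of the proof. It and
Lemma~\ref{Faith} use only the normal form, so they also hold with $a$ and $b$ exchanged.

\begin{Lemma} \label{Short}
Suppose that $\Gamma$ is sphere-transitive on $\T_a$, and let $N \lhd \Gamma$ satisfy
$N \cap F_a \ne 1$. Then every sufficiently long element of $F_a$ is congruent modulo $N$
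to a shorter element of $\Gamma$.
\end{Lemma}

\begin{proof}
Fix $1 \ne z \in N \cap F_a$ and put $L = |z|$. Choose $M$ so large that every element of
length $L$ in $F_a$ is sent to $z$, in the action on $\T_a$, by some element of the
finite set $V = \{ v \in F_b : |v| \le M \}$. Put $k = 2M \cdot \#V + 1$.

Let $u \in F_a$ have length at least $kL$. Cut its reduced word into pieces
$u = u_1 \cdots u_k u_{k+1}$ with $|u_1| = \cdots = |u_k| = L$. Any $v_0 \in V$ can be
pushed through these pieces by the normal form:
\[
v_{j-1} u_j = u'_j v_j, \qquad u'_j \in F_a, \quad |u'_j| = |u_j|, \quad v_j \in V
\qquad (1 \le j \le k+1).
\]
Each map $v_{j-1} \mapsto v_j$ is a permutation of $V$, since $v_{j-1}$ can be recovered
from the normal form $v_j u_j^{-1} = (u'_j)^{-1} v_{j-1}$. Hence, as $v_0$ runs through
$V$, so does $v_{j-1}$. Since $u'_j = v_{j-1} \cdot u_j$, there is for each $j \le k$ a
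choice of $v_0$ which makes $u'_j = z$. By the pigeonhole principle, a single $v_0$ does
this for at least $2M+1$ indices $j$. Deleting these factors $z$ from
\[
u = v_0^{-1} \, u'_1 \cdots u'_{k+1} \, v_{k+1}
\]
leaves an element of $uN$ of length at most $|u| + 2M - (2M+1)L < |u|$.
\end{proof}

To find the element $z$, we need the actions on the trees to be faithful.

\begin{Lemma} \label{Faith}
Suppose that $\Gamma$ is sphere-transitive on $\T_a$ and that its local group on $\T_b$
is transitive. Then $\Gamma$ acts faithfully on $\T_b$.
\end{Lemma}

\begin{proof}
The kernel $K$ of this action is normal in $\Gamma$ and lies in $F_a$. For $u \in K$ and
$v \in F_b$ we have $vu = (vuv^{-1})v$, so $v \cdot u = vuv^{-1} \in K$. If $K \ne 1$,
then $K$ therefore contains all elements of $F_a$ of some length $L \ge 1$. Given letters
$x, y \in F_a$, choose $p \in F_a$ of length $L-1$ with $|px| = |py| = L$. Then
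$x^{-1} y = (px)^{-1}(py) \in K$. So $[F_a : K] \le 2$, which contradicts the
transitivity of the local group.
\end{proof}

We can now prove the case of the normal subgroup theorem that we need. The commutator
step below is the familiar reason why a discrete normal subgroup of a locally compact
group is quasi-central, compare \cite{BMI}.

\begin{Proposition} \label{NST}
Suppose that $\Gamma$ is sphere-transitive on both trees, and let $\Lambda$ be a normal
subgroup of finite index in $\Gamma$. Then every non-trivial normal subgroup $N$ of
$\Lambda$ has finite index.
\end{Proposition}

\begin{proof}
By Lemma~\ref{Faith}, both actions are faithful. Let $1 \ne g \in N$. The group
$H = \Lambda \cap F_a \cap g^{-1} F_a g$ has finite index in $F_a$, because $F_a$ and
$g^{-1} F_a g$ are vertex stabilizers in the locally finite tree $\T_b$. So $H$ has
finitely many orbits on the vertices of $\T_a$. If $g$ centralized $H$, it would move
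these vertices by a bounded distance. It would then fix every end of $\T_a$, and hence
every vertex, as each vertex is the centre of three ends. This contradicts faithfulness.
Thus $g h g^{-1} h^{-1} \ne 1$ for some $h \in H$, and this element lies in $N \cap F_a$.

The same applies to each of the finitely many conjugates of $N$ in $\Gamma$. So each of
them meets the free group $\Lambda \cap F_a$ in a non-trivial normal subgroup. Two
non-trivial normal subgroups of a free group intersect non-trivially, since otherwise
they would generate their direct product, which contains $\Z^2$. Hence the intersection
$N_0 \lhd \Gamma$ of the conjugates of $N$ satisfies $N_0 \cap F_a \ne 1$. By symmetry,
$N_0 \cap F_b \ne 1$.

Write a shortest element of a coset of $N_0$ as $uv$, with $u \in F_a$ and $v \in F_b$.
Since $|uv| = |u| + |v|$, neither $u$ nor $v$ can be shortened modulo $N_0$. By
Lemma~\ref{Short}, their lengths are bounded independently of the coset. So
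$\Gamma / N_0$ is finite.
\end{proof}

The hypothesis of Proposition~\ref{NST} is checked by a short form of the
local-to-global argument of Burger and Mozes \cite[Section~3.3]{BMI}.

\begin{Lemma} \label{Sphere}
The groups $\Gamma_1$ and $\Gamma_2$ are sphere-transitive on both trees.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be $\Gamma_1$ or $\Gamma_2$. For a vertex $x$ of $\T_a$, let
$G_k(x) < \Gamma$ be the pointwise stabilizer of the ball of radius $k$ around $x$. Fix
$k \ge 1$. Suppose that $G_k(x) = G_{k+1}(x)$ for one, and hence for every, vertex $x$.
Then $G_k(x) \subseteq G_k(y)$ whenever $x$ and $y$ are adjacent, so $G_k(1)$ acts
trivially on $\T_a$. But $G_k(1)$ has finite index in $F_b$, whose image in $\Aut(\T_a)$
is infinite by Lemma~\ref{Wise}.

This contradiction shows that there is a geodesic path $1 = x_0, x_1, \ldots, x_k$ such
that $G_k(x_0)$ acts non-trivially on the set $Y$ of the nine neighbours of $x_k$ other
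than $x_{k-1}$. In the chain
\[
G_k(x_0) \lhd G_{k-1}(x_1) \lhd \cdots \lhd G_1(x_{k-1})
\lhd G_0(x_{k-1}) \cap G_0(x_k),
\]
each group $G_{k-j}(x_j)$ is normal in the next one, because the latter fixes $x_j$. By
Section~\ref{Def}, the last group induces $\Alt(9)$ or $\Sym(9)$ on $Y$. A non-trivial
subnormal subgroup of either contains $\Alt(9)$, so $G_k(x_0)$ is transitive on $Y$. If
$F_b$ is transitive on the sphere of radius $k$, it can move every vertex of the next
sphere into $Y$, and so it is transitive on that sphere too. By induction, $\Gamma$ is
sphere-transitive on $\T_a$.

Now Lemma~\ref{Faith} shows that $F_a$ has infinite image in $\Aut(\T_b)$, so the same
argument applies to $\T_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm}]
By Lemma~\ref{Sphere} and Proposition~\ref{NST}, all non-trivial normal subgroups of
$\Lambda_1$ and of $\Lambda_2$ have finite index. We treat the three groups in turn.

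\smallskip
$(1)$ By Lemma~\ref{Finite}, the only subgroup of finite index in $\Lambda_1$ is
$\Lambda_1$. Hence $\Lambda_1$ is simple.

\smallskip
$(2)$ Every relator of $\Gamma_2$ has an even number of letters from
$\{a_3, a_4, a_5, b_5\}^{\pm 1}$. Counting these letters defines a homomorphism
$\Gamma_2 \to \Z/2\Z$, which is non-trivial on $a_1 a_3 \in \Lambda_2$. So the infinite
group $\Lambda_2$ has a subgroup of index $2$, and is not simple.

\smallskip
$(3)$ In view of Lemma~\ref{Finite}, it remains to show that $\Lambda_3$ is not simple.
We use the invariant set found in \cite{Rat}. Put
\[
c_1 = a_1 A_2, \quad c_2 = A_2 a_1, \quad c_3 = a_3 A_4, \quad c_4 = A_4 a_3,
\quad c_5 = a_5^2,
\]
and $S = \{ c_1^{\pm 2}, \ldots, c_5^{\pm 2} \}$. We check that $F_b$ normalizes $S$. The
relations \eqref{W} give
\begin{align*}
b_1 c_1 &= c_1 b_1, & b_2 c_1 &= c_1^{-1} b_3, & b_3 c_1 &= c_1^{-1} b_2, \\
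b_2 c_2 &= c_2 b_2, & b_1 c_2 &= c_2^{-1} b_3, & b_3 c_2 &= c_2^{-1} b_1,
\end{align*}
and the same holds with $c_3, c_4$ in place of $c_1, c_2$. By $r_{22}, \ldots, r_{25}$,
the element $c_5$ commutes with $b_2$, $b_3$ and is conjugated to its inverse by $b_1$,
$b_4$. So each of $b_1$, $b_2$, $b_3$ conjugates each $c_j^2$ to $c_j^{\pm 2}$. The
remaining relators give
\[
\begin{array}{lll}
r_{13}, r_{16}: \quad & b_4 c_1 B_4 = c_2^{-1}, \quad & b_5 c_1 B_5 = c_2^{-1}, \\[1mm]
r_{15}, r_{17}: & b_4 c_2 B_4 = c_4^{-1}, & b_4 c_3 B_4 = c_1^{-1}, \\[1mm]
r_{18}, r_{20}: & b_4 c_4 B_4 = c_3, & b_5 c_3 B_5 = c_4, \\[1mm]
r_{19}, r_{21}: & b_5 c_4 B_5 = c_5, & b_5 c_5 B_5 = c_3, \\[1mm]
r_{14}: & b_5 c_2 B_5 = c_1, &
\end{array}
\]
so $b_4$ and $b_5$ normalize $S$ as well. Since $\Gamma_3 = F_a F_b$ and
$S \subset F_a$, all conjugates of $a_5^4 \in S$ lie in $F_a$. They generate a
non-trivial normal subgroup of $\Lambda_3$ which does not contain $b_1^2 \in \Lambda_3$.
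\end{proof}

We end with two comments on the method.

\begin{Remark}
The proofs of Lemmas~\ref{Short} and~\ref{Faith} and of Proposition~\ref{NST} apply
without change to any group with the normal form of Section~\ref{Def}, where $F_a$ and
$F_b$ have any finite ranks at least $2$. Lemma~\ref{Short} is also effective: one can
take for $M$ the number of elements of length $L$ in $F_a$. So if $N \lhd \Gamma$
contains non-trivial elements of $F_a$ and of $F_b$ of length at most $L$, and $\Gamma$
is sphere-transitive on both trees, then the diameter of $\Gamma / N$ is at most doubly
exponential in $L$. The argument does not give the measurable factor theorem of
\cite{BMII}.
\end{Remark}

\begin{Remark}
Lemma~\ref{Short} was suggested by the Bonnet--Myers theorem, in the discrete form given
by Ollivier \cite{Oll}. Pushing $v_0$ through $u$ is a parallel transport. It costs a
bounded number of letters at the two ends, while modulo $N$ the transported path is on
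average shorter by a fixed factor. As in positive curvature, a long path can therefore
not be minimizing.
\end{Remark}

\end{document}
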